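# On the almost sure exponential mixing of stochastic differential equations driven by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic differential equations with additive fractional noise whose top Lyapunov exponent is positive. For every Hurst index, and under a non-degeneracy condition on the Jacobian of the drift, we prove that the flow is almost surely exponentially mixing with respect to its sample measures. For divergence-free periodic drifts the exponent is automatically positive and the mixing is uniform in the molecular diffusivity. In two dimensions this covers every such drift except shear flows. For $H>1/2$ the expected mixing norm decays more slowly than any exponential, so the almost sure rate cannot be deduced from a moment estimate.

## 1 Introduction

This paper concerns the chaotic regime of the SDE
$$dX_t=F(X_t)\,dt+\sigma\,dB_t \tag{1.1}$$
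on $\mathbb R^d$ or $\mathbb T^d$, $d\ge2$. Here $B$ is a $d$-dimensional fractional Brownian motion (fbm) with Hurst index $H\in(0,1)$, and $\sigma$ is an invertible matrix. Blessing Neamţu and Ghani Varzaneh [BG25] associated with (1.1) a random dynamical system $\Phi$, invariant random measures $\mu_t$ (the sample measures) and a top Lyapunov exponent $\lambda_1$. They proved that $\lambda_1<0$ for eventually strictly monotone drifts and large noise, and obtained a weak form of synchronization in [BG26]. Both papers leave the regime $\lambda_1>0$ open and expect it to be chaotic. We prove that it is chaotic in a strong quantitative sense: for a fixed realization of the noise, an ensemble of initial conditions converges exponentially fast to the sample measure.

For Markovian noise such results are proved by showing that the two-point motion equilibrates exponentially fast, and then applying the Borel–Cantelli lemma. For fbm the two-point motion is not Markov. More seriously, for $H>1/2$ the first step is false. A constant force acting up to time $t$ has Cameron–Martin cost of order $t^{2-2H}=o(t)$, and a large constant force makes mixing arbitrarily slow.

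We therefore write the fbm as a sum of two independent processes. One consists of i.i.d. smooth pieces supported in unit time intervals, and the other carries all the memory. Conditionally on the second process, the solution is a Markov chain in an ergodic random environment. We prove exponential convergence of the two-point motion for almost every environment and never average this estimate over the environment.

Informally, our results are the following.

**Theorem 1.1** (Main result, see Theorems 6.1, 6.2 and Propositions 5.4, 5.5, 6.3). *Let $H\in(0,1)$ and let $F$ satisfy Assumption 2.1. That is, either $F$ is periodic and the matrices $DF(x)$ have no common non-trivial invariant subspace, or $F$ is eventually strictly monotone and no function $x\mapsto w\cdot DF(x)v$ with $v,w\neq0$ is constant.*

1. *If $\lambda_1>0$, then for every bounded, compactly supported initial density $\nu$ the difference $(\Phi_t)_*\nu-\mu_t$ almost surely tends to zero at a deterministic exponential rate. The sample measures have positive dimension.*
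2. *If $F$ is periodic and divergence-free, then $\lambda_1>0$. Passive scalars are almost surely mixed exponentially fast, uniformly in the diffusivity. For $d=2$ the assumption excludes exactly the shear flows, which do not mix.*
3. *In the situation of 2., for $H>1/2$ the expectation of the mixing norm does not decay exponentially.*
4. *For every $d\ge2$, $H$ and $\sigma$ there are eventually strictly monotone drifts to which 1. applies.*

To the best of our knowledge these are the first exponential mixing results for flows driven by fractional noise. We do not treat the case $\lambda_1=0$, the rate is not explicit, and we do not discuss conditional measures on unstable manifolds.

**Literature.** The ergodic theory of the one-point motion of (1.1) begins with [Hai05], and rates under convexity-type conditions are given in [PR20, LS22]. Almost sure exponential mixing is known for Brownian flows [DKK04, GY21], for stochastic Navier–Stokes velocity fields [BBPS22, BBPS21] and for i.i.d. random maps [BCZG23]. Closest to part 2 is [NFS25], which treats a cellular flow whose centre performs a Brownian motion. Sample measures of Markovian systems with $\lambda_1>0$ are studied in [LY88, LZ26].

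Several ingredients of our proof have a history. Negative powers of the distance as Lyapunov functions go back to [BS88]. Proposition 2.4 is a version of the Harris theorem of [HM11]; for Markov chains in random environments see [Kif96, LR21]. The passage from controllability to a lower bound on transition probabilities follows [AKSS07]. Lemma 4.3 is in the spirit of [AKO86, RSS06], and it is combined with the fact that order-preserving systems synchronize [FGS17]. Positivity of $\lambda_1$ in the divergence-free case is an application of Ledrappier's invariance principle [Led86].

**Plan of the paper.** Section 2 contains the assumptions and the Harris theorem. In Section 3 we construct the Markov chain and reduce its minorization to a control problem, which is solved in Section 4. In Section 5 we show that $\lambda_1>0$ repels the two-point motion from the diagonal, and we give two classes of drifts with $\lambda_1>0$. The mixing theorems are proved in Section 6, and the Harris theorem in Appendix A.

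## 2 Preliminaries

### 2.1 Notations and assumptions

The state space $\mathcal X$ is $\mathbb R^d$ or $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, and $\mathsf P^{d-1}$ is the real projective space. We write $\|\nu\|_{TV}$ for the total mass of $|\nu|$, and $\mathcal H^s$ for the $L^2$-Sobolev spaces. For finite signed measures,
$$\|\nu\|^2_{\mathcal H^{-d}}=\iint\Gamma(x-x')\,\nu(dx)\,\nu(dx') \tag{2.1}$$
with a bounded continuous kernel $\Gamma$. Constants $C,c$ are deterministic, while $C(b)$ and $C(\omega)$ are almost surely finite. All of them may change from line to line.

**Assumption 2.1.** We have $d\ge2$, $F\in C^\infty$, and one of the following holds.

**(P)** $\mathcal X=\mathbb T^d$, and no subspace other than $\{0\}$ and $\mathbb R^d$ is invariant under all matrices $DF(x)$.

**(D)** $\mathcal X=\mathbb R^d$ and all derivatives of $F$ of order at least one are bounded. There are $R,c>0$ such that
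$$(F(x)-F(x'))\cdot(x-x')\le-c|x-x'|^2\qquad\text{for }|x|,|x'|\ge R.$$
For all $v,w\ne0$, the function $x\mapsto w\cdot DF(x)v$ is not constant.

**Remark 2.2.** Cellular flows, and ABC flows with non-zero coefficients, satisfy (P). The monotonicity in (D) is that of [BG25, Assumption 5.1]. The last condition in (D) is open, and can be achieved by an arbitrarily small compactly supported perturbation.

Let $\Phi_{s,t}$ be the flow of (1.1), $\Phi_t=\Phi_{0,t}$ and $L=\sup\|DF\|$. Since the noise is additive, $|\log|D\Phi_{s,t}(x)v||\le L(t-s)$ for unit vectors $v$. For $t-s$ bounded, all spatial derivatives of $\Phi_{s,t}^{\pm1}$ have deterministic bounds. Moreover, $\log|D\Phi_{s,t}(x)v|$ is Lipschitz in the noise path for the supremum norm, with a deterministic constant.

Under (D) put $\langle x\rangle=1+|x|$. We have $F(x)\cdot x\le C-c|x|^2$, so Grönwall's inequality for $X-\sigma B$ on unit intervals gives
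$$\langle\Phi_n(x)\rangle\le e^{-cn}\langle x\rangle+\Xi_n,\qquad \Xi_n=C\sum_{k=0}^{n-1}e^{-c(n-1-k)}\Big(1+\sup_{t\in[k,k+1]}|B_t-B_k|\Big)\ge1. \tag{2.2}$$
Each moment of $\Xi_n$ is bounded uniformly in $n$. Under (P) put $\langle x\rangle=\Xi_n=c=1$, so that the inequality in (2.2) remains true.

Under (P), write $F=\sum_kF_ke^{ik\cdot x}$ and $S=\{k\ne0:F_k\neq0\}$. Let $E_k$ be the real span of $\operatorname{Re}F_k$ and $\operatorname{Im}F_k$. The subspaces $S^\perp$ and $\sum_{k\in S}E_k$ are invariant under all $DF(x)$, so both $S$ and the $E_k$ span $\mathbb R^d$. In particular the group of periods
$$G=\{g\in\mathbb T^d:F(\cdot+g)=F\}$$
is finite. The flow commutes with translations by $G$. Under (D) put $G=\{0\}$ and $F_0=0$. In both cases let $r(x,x')=\operatorname{dist}(x'-x,G)$.

### 2.2 Stationary solutions and sample measures

**Definition 2.3.** A *stationary solution* is a two-sided solution $X$ with the following properties. The joint law of $X$ and the increments of $B$ is shift invariant. Each $X_t$ is conditionally independent of $B$, given the increments of $B$ before time $t$. We set
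$$\mu_t=\operatorname{Law}(X_t\mid B),\qquad \lambda_1=\lim_{t\to\infty}\frac1t\,\mathbb E\log\|D\Phi_t(X_0)\|.$$

The limit exists by subadditivity, and $\mu_t=(\Phi_t)_*\mu_0$. Under (D) the stationary solution exists and is unique in law [Hai05], and $\mu_t$, $\lambda_1$ are the objects studied in [BG25]. On the torus, existence follows from the Krylov–Bogolyubov argument. We fix one stationary solution; the proofs below do not use uniqueness. By (2.2), $\mathbb E\langle X_0\rangle<\infty$.

### 2.3 Markov chains in a random environment

Let $\theta$ be an invertible ergodic transformation of a probability space, whose elements we denote by $b$. Let $P_b$ be Feller kernels on a manifold $N$, measurable in $b$, and write $P_{m,n}=P_{\theta^mb}\cdots P_{\theta^{n-1}b}$. Consider two conditions.

**(H1)** There is a continuous $V:N\to[1,\infty)$ with compact sublevel sets such that $P_bV\le\alpha(b)V+K(b)$. Here $\log\alpha$ and $\log^+K$ are integrable and $\mathbb E\log\alpha<0$.

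**(H2)** For almost every $b$ and every compact $\mathcal C\subset N$ there is $\ell$ such that
$$\sup_{\xi,\xi'\in\mathcal C}\|P_{0,\ell}(\xi,\cdot)-P_{0,\ell}(\xi',\cdot)\|_{TV}<2 .$$

**Proposition 2.4.** *Under (H1) there are $\gamma_0>0$ and an almost surely finite $w$ such that*
$$P_{m,n}V\le w(\theta^nb)\big(e^{-\gamma_0(n-m)}V+1\big),\qquad m\le n. \tag{2.3}$$
*If (H2) also holds, there is a deterministic $\gamma>0$ such that, for all signed measures $\nu$ of total mass zero,*
$$\|\nu P_{m,n}\|_{TV}\le C(b)\,e^{-\gamma(n-m)}\int V\,d|\nu|,\qquad m\le0\le n. \tag{2.4}$$
*The same $\gamma$ and $C(b)$ work for a family of kernels, provided $V,\alpha,K$ are common to the family and (H2) holds with the supremum also taken over the family.*

The proof is given in Appendix A.

## 3 Construction of a Markov chain given a fractional Brownian motion

### 3.1 Splitting the noise

**Lemma 3.1.** *There are linearly independent $\varphi_j\in C_c^\infty((0,1);\mathbb R^d)$, with span dense in $L^1$ and $\sum_j\|\varphi_j\|_{\mathcal H^2}<\infty$, such that a two-sided fbm can be realized as*
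$$B=b+Z,\qquad Z_t=\sum_{k\in\mathbb Z}\sum_{j\ge1}\zeta_{kj}\,\varphi_j(t-k).$$
*Here the $\zeta_{kj}$ are i.i.d. standard normal, and $b$ is an independent continuous centred Gaussian process. The shift $\theta b=b_{1+\cdot}-b_1$ preserves the law of $b$ and is mixing.*

*Proof.* Let $m$ be a finitely supported $\mathbb R^d$-valued measure of total mass zero. The spectral representation of fbm gives
$$\operatorname{Var}m(B)=c_H\int|\hat m(\eta)|^2|\eta|^{-1-2H}d\eta .$$
By Cauchy–Schwarz, $|m(h)|\le C_H(\operatorname{Var}m(B))^{1/2}\|h\|_{\mathcal H^2}$ for $h\in C_c^\infty$.

Normalize the $\varphi_j$ so that $\sum_j\|\varphi_j\|_{\mathcal H^2}\le1/C_H$. For a finite sum $h=\sum a_{kj}\varphi_j(\cdot-k)$, different values of $k$ have disjoint supports, so $\|h\|_{\mathcal H^2}\le\|a\|_{\ell^2}/C_H$. Taking the supremum over $\|a\|_{\ell^2}\le1$ yields
$$\operatorname{Var}m(Z)=\sum_{k,j}m(\varphi_j(\cdot-k))^2\le\operatorname{Var}m(B).$$
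Thus the difference of the two covariances is the covariance of a centred Gaussian process $b$ with $b_0=0$. It has a continuous version by Kolmogorov's criterion, and its law is $\theta$-invariant. Increments of $b$ in different unit intervals have the same covariances as those of $B$. These tend to zero with the distance, which gives mixing. ∎

We call $b$ the *environment* and the restrictions of $Z$ to the intervals $[k,k+1]$ the *kicks*. We write $\mathbb E_b$ for conditional expectation given $b$.

We realize the stationary solution so that it is conditionally independent of $(b,Z)$ given $B$. Then, for $m\in\mathbb Z$, the variable $X_m$ is conditionally independent of the kicks after time $m$, given $b$.

The flow acts on the two manifolds
$$N_1=\mathcal X\times\mathsf P^{d-1},\qquad N_2=\{(x,x'):r(x,x')>0\},$$
by $(x,[v])\mapsto(\Phi_tx,[D\Phi_t(x)v])$ and $(x,x')\mapsto(\Phi_tx,\Phi_tx')$. Given $b$, these actions at integer times are Markov chains. We denote their kernels by $P^{(1)}_{m,n}$ and $P^{(2)}_{m,n}$.

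### 3.2 A control system

Put $z_t=\sigma B_t+tF_0$ and $y=X-z$. Then
$$\dot y=F(y+z)-F_0 .$$
The tangent vector, respectively the difference of two points, satisfies
$$\dot q=DF(y+z)q,\qquad\text{respectively}\qquad\dot q=F(y+z+q)-F(y+z). \tag{3.1}$$
We now regard $z\in L^1_{\rm loc}$ as a control, and write $\Psi^z_t$ for the resulting flow on $N_1$ or $N_2$. It depends continuously on $z\in L^1(0,t)$. The kicks vanish at integer times. Hence, at such times, $\Psi^z_t$ differs from the action of $\Phi_t$ by a translation that depends only on $b$.

**Definition 3.2.** The system on $N\in\{N_1,N_2\}$ is *steerable* if there is $\xi_*\in N$ with the following properties.

**(S1)** For all $\xi,\xi'\in N$ and every neighbourhood $O$ of $\xi_*$, there are $\ell\in\mathbb N$ and controls $z,z'$ with $\Psi^z_\ell\xi\in O$ and $\Psi^{z'}_\ell\xi'\in O$.

**(S2)** There are $\ell_*\in\mathbb N$, a closed ball $\mathfrak B$ of radius $\varrho$ in a chart, and a continuous map $\mathfrak B\ni\eta\mapsto z_\eta\in L^1(0,\ell_*)$, such that $|\Psi^{z_\eta}_{\ell_*}\xi_*-\eta|<\varrho/2$ on $\mathfrak B$.

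**Proposition 3.3.** *If the system on $N_i$ is steerable, then $P^{(i)}$ satisfies (H2) for every $b$. The bound in (H2) is uniform over a neighbourhood of $b$ in $C([0,\ell])$.*

*Proof.* The total variation distance is non-increasing in $\ell$. By compactness it therefore suffices to find a bound which holds near a given triple $(\xi,\xi',b)$.

Concatenate the controls of (S1) and (S2), and let $\ell$ be the total duration. We obtain two continuous families of controls which take $\xi$ and $\xi'$ to within $2\varrho/3$ of $\eta\in\mathfrak B$. Put
$$z^b_t=\sigma b_t+tF_0,\qquad\mathcal Z_J=\operatorname{span}\{\varphi_j(\cdot-k):j\le J,\ 0\le k<\ell\}.$$
By density and a partition of unity, for large $J$ we can replace both families by continuous families in $z^b+\sigma\mathcal Z_J$, with error at most $3\varrho/4$.

By Brouwer's theorem, the images of the smooth maps
$$\mathcal Z_J\ni h\mapsto\Psi_\ell^{z^b+\sigma h}\xi,\qquad \mathcal Z_J\ni h\mapsto\Psi_\ell^{z^b+\sigma h}\xi'$$
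both contain the ball of radius $\varrho/4$ concentric with $\mathfrak B$. By Sard's theorem, some point $\eta_0$ of this ball is a regular value of both maps.

On $[0,\ell]$ write $Z=Z^0+Z^\perp$, where $Z^0$ is the part with $j\le J$. It has a continuous positive density on $\mathcal Z_J$. Apply the implicit function theorem with parameters at a preimage of $\eta_0$. It shows that the law of $\Psi_\ell^{z^b+\sigma(Z^0+h)}\tilde\xi$ dominates a fixed multiple of Lebesgue measure on a fixed ball around $\eta_0$. This holds for all $\tilde\xi$ near $\xi$ or $\xi'$, and all continuous $h$ of small supremum norm. Finally, $Z^\perp$ is independent of $Z^0$ and is small with positive probability. A small change of $b$ can also be absorbed in $h$. ∎

## 4 Controllability

### 4.1 Periodic drifts

Assume (P). We treat the two systems in (3.1) together, on $\mathbb T^d\times Q$:

- for the tangent vector, $Q=\mathbb R^d\setminus\{0\}$ and $m_k(q)=ik\cdot q$;
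- for the difference of two points, $Q=\mathbb T^d\setminus G$ and $m_k(q)=e^{ik\cdot q}-1$.

For $k\in S$ and $a\in\mathbb C$ define the analytic vector field
$$W_{k,a}(y,q)=\big(\operatorname{Re}(aF_ke^{ik\cdot y}),\ \operatorname{Re}(aF_ke^{ik\cdot y}m_k(q))\big).$$
We use the orbit theorem [Sus73, Jur97]: each orbit of the group generated by the flows of a family of analytic vector fields is a connected immersed analytic submanifold, to which these fields are tangent.

**Lemma 4.1.** *The flows of the fields $W_{k,a}$ generate a transitive group on $\mathbb T^d\times Q$.*

*Proof.* Let $O$ be an orbit and $Q_O$ its projection to $Q$. Translations in $y$ permute the fields, and hence the orbits. So $\tilde O=\mathbb T^d\times Q_O$ is an orbit of the family enlarged by the constant fields $\partial_y$. Its tangent space at $(y,q)$ contains $\{0\}\times E_k$ whenever $m_k(q)\ne0$.

Let $S'=\{k\in S:m_k\not\equiv0\text{ on }\tilde O\}$ and $E=\sum_{k\in S'}E_k$. No point of $Q$ is a zero of all $m_k$, so $E\ne\{0\}$. By analyticity, there is a point of $\tilde O$ whose tangent space contains $\mathbb R^d\times E$. For $k\in S\setminus S'$, differentiating $m_k\equiv0$ at that point gives $k\perp E$. Hence, for $v\in E$,
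$$DF(x)v=\sum_{k\in S'}i(k\cdot v)F_ke^{ik\cdot x}\in E .$$
By (P), $E=\mathbb R^d$. Thus every orbit of the enlarged family is open. Since $Q$ is connected, $Q_O=Q$.

Now consider the subgroup $A=\{u\in\mathbb T^d:O+(u,0)=O\}$. Given $k\in S$, there is $q\in Q$ with $m_k(q)=0$, because $d\ge2$ and $G$ is finite. Choose $y$ with $(y,q)\in O$. The flow of $W_{k,a}$ from this point keeps $q$ fixed. So $A$ contains smooth curves through $0$ with any prescribed tangent in $E_k$. Since the $E_k$ span $\mathbb R^d$, sums of such curves fill an open set. Therefore $A=\mathbb T^d$ and $O=\mathbb T^d\times Q$. ∎

Let $W_z$ be the vector field of the control system for the constant control $z\in\mathbb T^d$. Since $F-F_0$ has mean zero,
$$W_{k,a}=\int_{\mathbb T^d}\big(1+\operatorname{Re}(ae^{-ik\cdot z})\big)W_z\,dz ,$$
with normalized Lebesgue measure. For $|a|\le1$ the weight is a probability density. Replace the integral by a Riemann sum on a regular grid, and run through the grid points rapidly, spending at each a time proportional to its weight. The Lie–Trotter formula gives:

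**(R)** For $|a|\le1$, the map $\exp W_{k,a}$ is a limit of maps $\Psi_1^{z}$ in which $z\in L^1$ depends continuously on $a$. The convergence is uniform in $a$ and on compact sets of initial points.

**Proposition 4.2.** *Under (P), the systems on $N_1$ and $N_2$ are steerable.*

*Proof.* Fix any $\xi_*$. By Lemma 4.1, any two points are connected by a finite composition of maps $\exp W_{k,a}$ with $|a|<1$. Factors with $a=0$ may be added to equalize the lengths of two such compositions. So (R) gives (S1).

The countably many smooth maps
$$(a_1,\dots,a_n)\mapsto\exp W_{k_n,a_n}\cdots\exp W_{k_1,a_1}\,\xi_*,\qquad|a_j|<1,$$
together cover the manifold. By Sard's theorem, one of them is a submersion at some point. It has a continuous right inverse on a ball, and (R) gives (S2). ∎

### 4.2 Dissipative drifts

Assume (D). Let $\mathcal A$ be the closed convex hull of the matrices $DF(x)$, and define
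$$\mathcal U=\{(v,w):v\ne0,\ w\in\operatorname{int}(\mathcal Av)\},\qquad\mathcal M=\{A:(v,Av)\in\mathcal U\text{ for all }v\ne0\}.$$
Both sets are open, and $\mathcal M$ is convex.

Let $(x_j)_{j\geq1}$ be a dense sequence and $A_0=\sum_j2^{-j}DF(x_j)$. By the last condition in (D), $A_0v$ lies in no supporting hyperplane of $\mathcal Av$. So $A_0\in\mathcal M$. It follows that $(1-\epsilon)A+\epsilon A_0\in\mathcal M$ for $A\in\mathcal A$ and $0<\epsilon\le1$, and hence $\mathcal A\subset\overline{\mathcal M}$.

Call a piecewise $C^1$ path $v$ on a compact interval *admissible* if $(v,\dot v)\in\mathcal U$, including one-sided derivatives. Call a family of such paths *uniform* if the durations are bounded and the pairs $(v,\dot v)$ stay in a compact subset of $\mathcal U$. We use two facts.

**(F1)** Admissibility is preserved by multiplication with non-zero scalars and by small $C^1$ perturbations. In particular, the endpoints and the duration can be varied slightly.

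**(F2)** For a compact $\mathcal U_0\subset\mathcal U$, there are finitely many points $x_i$ and an $r_0>0$ such that, for $(v,w)\in\mathcal U_0$ and $0<r\le r_0$,
$$w\in\operatorname{conv}\{DF(x_i)v\},\qquad rw\in\operatorname{conv}\{F(x_i+rv)-F(x_i)\}.$$

The second fact follows by compactness, since $r^{-1}(F(x_i+rv)-F(x_i))\to DF(x_i)v$.

In (3.1), the position $x(t)=y+z$ can be chosen to be any piecewise constant function. The relaxation theorem [AC84] states that a path whose velocity lies in the convex hull of finitely many Lipschitz vector fields is a uniform limit of paths that follow these fields piecewise. Thus the first equation in (3.1) can track any admissible path. The second can track concatenations of rescaled members of a uniform family, as long as they stay in a small ball whose radius depends only on the family.

**Lemma 4.3.** *There is a unit vector $v_*$ such that every $v\ne0$ is joined to the line $\mathbb Rv_*$ by admissible paths of every sufficiently long duration. Moreover, one of the following holds.*

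*(a) Every $v\ne0$ is joined to the ray $\mathbb R_+v_*$ by an admissible path.*

*(b) There is a closed convex cone $\mathcal K\ni v_*$ with $\mathcal K\cap(-\mathcal K)=\{0\}$, which is invariant under $\dot v=A(t)v$ for every continuous $\mathcal A$-valued $A(\cdot)$.*

*Proof.* Since $\mathcal M$ is open, we can choose $A\in\mathcal M$ whose eigenvalues of largest real part are either one simple real eigenvalue or one simple conjugate pair. Let $E$ be the corresponding line or plane, and let $v_*\in E$ be a unit vector.

By (F1), one unit of time suffices to give $v$ a non-zero component in $E$. Afterwards the direction of $e^{tA}v$ approaches $E$. If $E$ is a plane, then $A$ acts on it as a rotation and dilation. Changing the angular velocity by $O(1/t)$ keeps $A$ in $\mathcal M$ and lets us prescribe the angle reached at a large time $t$. In both cases the remaining small error is removed in the last unit of time, by (F1). This proves the first claim, and also (a) if $E$ is a plane.

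Let $E$ be a line, and let $f$ be the left eigenvector with $f(v_*)=1$. Let $\mathcal S$ be the semigroup of solution operators of $\dot v=A(t)v$, where $A(\cdot)$ is piecewise continuous with values in a compact subset of $\mathcal M$. We include the identity in $\mathcal S$.

If $f(gv_*)<0$ for some $g\in\mathcal S$, the preceding argument joins $v_*$ to the ray $-\mathbb R_+v_*$. By the symmetry $v\mapsto-v$, this gives (a). Otherwise $v_*$ belongs to the closed convex cone
$$\mathcal K=\{v:f(gv)\ge0\text{ for all }g\in\mathcal S\}.$$
This cone is invariant under $\overline{\mathcal S}$, which gives the invariance in (b). The subspace $\mathcal K\cap(-\mathcal K)$ is invariant under all $DF(x)$ and does not contain $v_*$. By the last condition in (D), it is $\{0\}$. ∎

**Proposition 4.4.** *Under (D), the system on $N_1$ is steerable. The system on $N_2$ is steerable if (a) holds and the endpoints of admissible paths starting at $v_*$ form an unbounded set.*

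*Proof.* The map $F$ is onto, because $F(x)\cdot x\le C-c|x|^2$. By choosing $x$ with a suitable large value of $F(x)$, we can move $y$ to $0$ in an arbitrarily short time. Since $DF$ is bounded, $q$ hardly changes in that time. So for (S1) it suffices to steer $q$ close to a fixed point $q_*$ at every sufficiently large time. On $N_1$ this is Lemma 4.3, with $q_*=[v_*]$.

Consider $N_2$. By (a), (F1) and compactness of the sphere, a uniform family joins all unit vectors to the ray $\mathbb R_+v_*$. Admissible paths from $v_*$ have arbitrarily long endpoints by assumption. They also have arbitrarily short endpoints, because $DF(x)\in\overline{\mathcal M}$ is negative definite for $|x|>R$. Hence there are admissible paths from $v_*$ to $e^{u_\pm}v_*$, of durations $t_\pm$, with $u_-<0<u_+$.

By (F1), all pairs $(t,u)$ in small discs $D_\pm$ around $(t_\pm,u_\pm)$ are realized by a uniform family. The sums of $n_-$ points of $D_-$ and $n_+$ points of $D_+$ fill a disc of radius at least $c(n_-+n_+)$ around $n_-(t_-,u_-)+n_+(t_+,u_+)$. So, for fixed $u$, every $(t,u)$ with large $t$ is such a sum. We run the contracting pieces first. This joins $rv_*$ to $r'v_*$ in any sufficiently long time, by a path whose norm never exceeds $C\max(r,r')$.

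Put $q_*=r_1v_*$, with $r_1$ so small that (F2) applies to these paths for $r,r'\le r_1$. Given $q\ne0$, first keep $x$ far from the origin until $|q|$ is very small. Then move $q$ to the ray $\mathbb R_+v_*$, and then to $q_*$. This proves (S1) with $\xi_*=(0,q_*)$.

We turn to (S2), for both systems. The velocities at $\xi_*$ have the form $(F(x),g(x))$, where $g$ is bounded. The convex hull of the values of $g$ has non-empty interior; on $N_2$ this follows from (F2) for small $r_1$. Suppose $w_1\cdot F+w_2\cdot g$ is constant. Then $w_1=0$, since otherwise $w_1\cdot F(tw_1)\to-\infty$. Hence also $w_2=0$.

So there are constant controls $z_0,\dots,z_n$, $n=\dim N_i$, with affinely independent velocities at $\xi_*$. Apply them in turn for times $t_0,\dots,t_n$ with a small fixed sum, and then apply the control $0$ until time one. The endpoint is a local diffeomorphism of the times near the barycentre of their simplex. This gives (S2). ∎

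## 5 Lyapunov exponents

### 5.1 Uniform expansion

By (2.2) and Propositions 3.3, 4.2 and 4.4, the kernels $P^{(1)}$ satisfy (H1) and (H2) with $V=\langle x\rangle$. So (2.4) holds for $P^{(1)}$, and in particular for the one-point kernels, which we denote by $P^{(0)}$.

For $\xi=(x,[v])$ with $|v|=1$, put
$$A_n(b,\xi)=\mathbb E_b\log|D\Phi_n(x)v|.$$

**Lemma 5.1.** *There is a constant $M$ such that*
$$a_n(b):=\inf_\xi\{A_n(b,\xi)+M\log\langle x\rangle\}$$
*satisfies $|a_n|\le Ln$ and $\mathbb Ea_n/n\to\lambda_1$. Moreover, $n^{-1}\mathbb E\log|D\Phi_n(x)v|\to\lambda_1$ for every random $(x,v)$ that is conditionally independent of the kicks after time $0$, given $b$.*

*Proof.* We have $A_n(b,\xi)=\sum_{k<n}P^{(1)}_{0,k}[A_1(\theta^kb,\cdot)](\xi)$ and $|A_1|\le L$. Fix $\xi_0=(0,[v_0])$. By (2.4),
$$|A_n(b,\xi)-A_n(b,\xi_0)|\le L\sum_{k\ge0}\min\{2,C(b)e^{-\gamma k}\langle x\rangle\}\le C(b)+M\log\langle x\rangle,$$
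with $M=2L/\gamma$. By bounded convergence, each of the expectations in the statement differs from $\mathbb EA_n(b,\xi_0)$ by $o(n)$.

To identify the limit, take $x=X_0$ and $v$ independent and uniform on the sphere. The average of $\log|Jv|$ over the sphere lies between $\log\|J\|-C$ and $\log\|J\|$. So the limit is $\lambda_1$. ∎

### 5.2 Repulsion from the diagonal

**Proposition 5.2.** *Let $\lambda_1>0$. There are $T\in\mathbb N$ and $p\in(0,1)$ such that $P^{(2)}_{0,T}$ satisfies (H1) over $\theta^T$, with a function $V$ for which*
$$r^{-p}\le V(x,x')\le C(1+r^{-p})(\langle x\rangle+\langle x'\rangle).$$

*Proof.* Let $M'=\max(M,2L/c,2)$ and $m(x)=\min(cT,\log\langle x\rangle)$. Lemma 5.1 and the bounds $|a_T|,|A_T|\le LT$ give the first of the following inequalities, and (2.2) gives the second:
$$A_T(b,\xi)\ge a_T(b)-M'm(x),\qquad\log\frac{\langle\Phi_Tx\rangle}{\langle x\rangle}\le-m(x)+\log(2\Xi_T).$$
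Put $U=r^{-1}\langle x\rangle^{M'}$, and write $U_T$, $r_T$ for the values after time $T$.

Since $D^2\Phi_T$ has a deterministic bound, there is $r_*>0$ with the following property. If $x'=x+g+rv$ with $g\in G$, $|v|=1$ and $r\le r_*$, then $r_T\ge e^{-1}r|D\Phi_T(x)v|$. In that case
$$\log\frac{U_T}U\le D:=1-\log|D\Phi_T(x)v|-M'm(x)+M'\log(2\Xi_T).$$
Consequently,
$$\mathbb E_bD\le\beta(b)-1,\qquad\beta(b):=2-a_T(b)+M'\,\mathbb E_b\log(2\Xi_T). \tag{5.1}$$
The moments of $\Xi_T$ are bounded in $T$. By Lemma 5.1 we can therefore fix $T$ with $\mathbb E\beta<0$.

We have $|D|\le C+M'\log(2\Xi_T)$ and $e^{pD}\le1+pD+p^2D^2e^{p|D|}$. For $p\le1/M'$ this gives
$$\mathbb E_be^{pD}\le\alpha(b):=\exp\big(p\beta(b)+Cp^2\,\mathbb E_b\Xi_T^2\big).$$
Fix $p$ so small that $\mathbb E\log\alpha<0$. Note that $\alpha\ge e^{-pLT}\ge e^{-cT/2}$.

If $r>r_*$, then $r_T\ge e^{-LT}r_*$, and so $U_T^p\le C\langle\Phi_Tx\rangle$. Let $V=U^p+\Lambda(\langle x\rangle+\langle x'\rangle)$. Combining the two cases with (2.2),
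$$P^{(2)}_{0,T}V\le\alpha U^p+(C+\Lambda)\big(e^{-cT}(\langle x\rangle+\langle x'\rangle)+2\,\mathbb E_b\Xi_T\big).$$
For large $\Lambda$ we have $(C+\Lambda)e^{-cT}\le\alpha\Lambda$, which is (H1). ∎

**Corollary 5.3.** *If $\lambda_1>0$, then (2.4) holds for $P^{(2)}$, with $V$ as above and with $m,n$ multiples of $T$.*

*Proof.* The shift $\theta^T$ is ergodic. So it suffices to show that the system on $N_2$ is steerable. Under (P) this is Proposition 4.2. Under (D) we check the hypotheses of Proposition 4.4.

By Lemma 5.1, $|D\Phi_n(0)v_*|$ takes arbitrarily large values. Since $\mathcal A\subset\overline{\mathcal M}$, the endpoints of admissible paths from $v_*$ are unbounded.

Suppose that (b) in Lemma 4.3 holds. The difference $q_t=\Phi_t(v_*)-\Phi_t(0)$ solves a linear equation with $\mathcal A$-valued coefficient, so it stays in $\mathcal K$. Choose a linear functional $f$ with $f(q)\ge|q|$ on $\mathcal K$. Then
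$$\arctan f(\Phi_nv_*)-\arctan f(\Phi_n0)\ge0 .$$
Its expectation tends to zero, by (2.4) for $P^{(0)}$. Since $\Phi_n(0)$ is tight, $q_n\to0$ in probability. However, Proposition 5.2 and (2.3) show that $|q_{nT}|^{-p}$ is tight. This contradiction proves (a). ∎

### 5.3 Positivity of the top Lyapunov exponent

We use the following theorem of Ledrappier [Led86], see also [Via14, Theorem 7.2]. Let $f$ be a measure-preserving map of a standard probability space, not necessarily invertible. Let $A$ be a matrix cocycle over $f$, with $\log\|A^{\pm1}\|$ integrable, whose extremal Lyapunov exponents coincide almost everywhere. Then every invariant measure of the projective skew product which projects to the base measure has conditional measures satisfying $A(u)_*m_u=m_{f(u)}$ for almost every $u$.

**Proposition 5.4.** *If (P) holds and $\operatorname{div}F=0$, then $\lambda_1>0$.*

*Proof.* Let $\nu$ be the uniform measure on $N_1$. By (2.4), the limit $\nu_b=\lim_{m\to-\infty}\nu P^{(1)}_{m,0}$ exists in total variation. It satisfies $\nu_bP^{(1)}_{0,1}=\nu_{\theta b}$, and its first marginal is Lebesgue measure.

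Take as base the space of triples consisting of $x\in\mathbb T^d$, the environment $b$, and the kicks after time $0$. The time-one dynamics preserves the product measure on this space. The conditional measures of $\nu_b$ given $x$ define an invariant measure of the projective skew product.

Since $\det D\Phi_t=1$, we have $\lambda_1\ge0$. Suppose $\lambda_1=0$. By Lemma 5.1, all exponents then vanish almost everywhere. Ledrappier's theorem shows that, for almost every $b$ and almost every kick, the action of $\Phi_1$ on $N_1$ maps $\nu_b$ to $\nu_{\theta b}$. By continuity this holds for all kicks in the span of the $\varphi_j$. By density, $(\Psi^z_1)_*\nu_b$ does not depend on $z\in L^1$. Using (R) with $a$ and with $0$, we see that $\nu_b$ is invariant under $\exp W_{k,a}$ for all $k\in S$ and $|a|\le1$.

Since $k\cdot F_k=0$, the $n$-th iterate of this map sends the tangent vector $v$ at $y$ to
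$$v+n(k\cdot v)\,u_a(y),\qquad u_a(y)=\operatorname{Re}(iaF_ke^{ik\cdot y})\in k^\perp .$$
Poincaré recurrence forces $(k\cdot v)\,u_a(y)=0$ for $\nu_b$-almost every $(y,[v])$. The vectors $u_1(y)$ and $u_i(y)$ never vanish simultaneously. So almost every $v$ is orthogonal to $S$, which is impossible. ∎

**Proposition 5.5.** *For all $d\ge2$, $H$ and $\sigma$ there is a drift satisfying (D) with $\lambda_1>0$.*

*Proof.* Choose $d+1$ integer vectors $k$, any $d$ of which are linearly independent. Let $u$ be a divergence-free trigonometric polynomial which, for each such $k$, has Fourier modes parallel to $k$ whose amplitudes span $k^\perp$. If $w\cdot Du(x)v$ is constant, then each $k$ is orthogonal to $v$ or parallel to $w$. For $v,w\ne0$ this is possible for at most $d$ of them. So $u$ satisfies the last condition in (D). In particular, $u+h$ satisfies (P) for every constant $h\in\mathbb R^d$.

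Let $a_n(b;h)$ be the quantity of Lemma 5.1 for the drift $u+h$. By Proposition 5.4, each $h$ has an $n$ with $\mathbb Ea_n(b;h)>0$. As $a_n$ is Lipschitz in $h$, there is a neighbourhood $O$ of $h$ with $\mathbb E\inf_Oa_n>0$. The sequence $\inf_Oa_n$ is superadditive over $\theta$, by the Markov property. So $n^{-1}\inf_Oa_n$ converges almost surely to a positive constant. Put $R_0=\|u\|_\infty+1$. A finite cover and bounded convergence give a $T$ with
$$\bar a:=\mathbb E\inf_{|h|\le R_0}a_T(b;h)>0 .$$

Let $\chi\in C_c^\infty(\mathbb R^d;[0,1])$ equal one on the ball of radius $R_0+1$, and set
$$F(x)=\chi(\delta x)u(x)-\delta x .$$
For small $\delta$ this drift satisfies (D), with $L$ bounded in $\delta$. The stationary solution satisfies
$$\delta|X_0|\le\|u\|_\infty+\delta\Big|\int_{-\infty}^0e^{\delta s}\sigma\,dB_s\Big| .$$
The last term is of order $\delta^{1-H}$. So, with probability tending to one, $\delta|X_0|\le R_0$ and $\sup_{[0,T]}|B|\le\delta^{-1/2}$. On this event, $D\Phi_T(X_0)$ differs by $O(\delta^{1/2})$ from the corresponding matrix for the drift $u+h$ with $h=-\delta X_0$.

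Therefore $\mathbb E\log|D\Phi_T(X_0)v|\ge\bar a-o(1)$ as $\delta\to0$. This is uniform over random unit vectors $v$ such that $(X_0,v)$ is conditionally independent of the kicks after time $0$, given $b$. Summing over consecutive intervals of length $T$ gives $T\lambda_1\ge\bar a-o(1)>0$. ∎

By the main theorem of [BG25], the exponent of this same drift becomes negative when $\sigma$ is multiplied by a large constant. So the large-noise hypothesis of that theorem cannot be dropped.

## 6 Exponential mixing

**Theorem 6.1.** *Let Assumption 2.1 hold and let $\lambda_1>0$. There are deterministic $\gamma,p>0$ with the following properties.*

1. *Let $\nu$ be a compactly supported probability measure with $\nu(\{x':|x'-x|\le s\})\le Cs$ for all $x$ and $s>0$. Then, almost surely,*
$$\|(\Phi_t)_*\nu-\mu_t\|_{\mathcal H^{-d}}\le C(\omega)e^{-\gamma t}\qquad\text{for all }t\ge0 .$$
2. *Almost surely, $\iint|x-x'|^{-p}\,\mu_0(dx)\,\mu_0(dx')<\infty$. In particular, $\mu_0$ gives no mass to sets of Hausdorff dimension less than $p$.*

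*Proof.* **Step 1: a Cauchy estim.** Let $m\le0\le n$ be multiples of $T$, and put
$$\nu_m=(\Phi_{m-T,m})_*\nu-\nu .$$
This measure has total mass zero and does not depend on the kicks after time $m$. Its total variation satisfies the same ball condition as $\nu$, with a deterministic constant. By (2.2), on its support $\langle x\rangle$ is at most $C$ times a shifted copy of $\Xi_T$. Since $p<1$, it follows that
$$K_m(b):=\mathbb E_b\iint V\,d|\nu_m|\,d|\nu_m|$$
has expectation bounded uniformly in $m$.

The measure $\nu_m\otimes\nu_m$ has total mass zero and is carried by $N_2$. By (2.1) and Corollary 5.3,
$$\mathbb E_b\|(\Phi_{m,n})_*\nu_m\|^2_{\mathcal H^{-d}}\le C(b)\,e^{-\gamma'(n-m)}K_m(b)$$
for some $\gamma'>0$. Multiply by $e^{\gamma'(n-m)/2}$ and sum over $m$ and $n$. The result is almost surely finite. Hence, with $\gamma=\gamma'/4$,
$$\|(\Phi_{m-T,n})_*\nu-(\Phi_{m,n})_*\nu\|_{\mathcal H^{-d}}\le C(\omega)e^{-\gamma(n-m)} .$$
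So $\tilde\mu_n=\lim_{m\to-\infty}(\Phi_{m,n})_*\nu$ exists in $\mathcal H^{-d}$. It satisfies $\tilde\mu_n=(\Phi_n)_*\tilde\mu_0$ and
$$\|(\Phi_n)_*\nu-\tilde\mu_n\|_{\mathcal H^{-d}}\le C(\omega)e^{-\gamma n}.$$
For $0\le t-n\le T$, composition with $\Phi_{n,t}$ is bounded on $\mathcal H^d$ by a deterministic constant. This extends the estimate to all $t\ge0$.

**Step 2: identification of the limit.** Let $\pi_k=\operatorname{Law}(X_k\mid b)$, so that $\pi_mP^{(0)}_{m,k}=\pi_k$. The variables $\int\langle x\rangle\,d\pi_m$ have bounded expectations. So (2.4), applied in the environment $\theta^kb$, gives $\nu P^{(0)}_{m,k}\to\pi_k$ in total variation as $m\to-\infty$.

For $k\le0$, let $\mathcal G_k$ be generated by $b$ and the kicks after time $k$. For $g\in C_c^\infty$,
$$\mathbb E[\tilde\mu_0(g)\mid\mathcal G_k]=\lim_{m\to-\infty}(\nu P^{(0)}_{m,k})(g\circ\Phi_{k,0})=\pi_k(g\circ\Phi_{k,0})=\mathbb E[\mu_0(g)\mid\mathcal G_k].$$
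Letting $k\to-\infty$ gives $\tilde\mu_0=\mu_0$. This proves 1.

**Step 3: the energy bound.** Take $\nu$ uniform on a ball. Then $(\Phi_{m,0})_*\nu\to\mu_0$ weakly. Fatou's lemma and (2.3) yield
$$\mathbb E_b\iint r^{-p}\,d\mu_0\,d\mu_0\le\liminf_{m\to-\infty}(\nu\otimes\nu)P^{(2)}_{m,0}V\le w(b)<\infty .$$
Since $r(x,x')\le|x-x'|$, this proves 2. ∎

For a divergence-free periodic drift, $\mu_t$ is Lebesgue measure. In the frame moving with the noise, (1.1) describes advection by a steady velocity field whose origin follows a fbm. Consider a passive scalar with mean zero and diffusivity $\kappa\ge0$:
$$\partial_t\rho^\kappa+F(y+\sigma B_t)\cdot\nabla\rho^\kappa=\kappa\Delta\rho^\kappa,\qquad\rho^\kappa_0=\rho. \tag{6.1}$$

**Theorem 6.2.** *Let (P) hold and let $\operatorname{div}F=0$. There is $\kappa_0\in(0,1]$ with the following property. For every $s>0$ there are $\gamma>0$ and a tight family of random variables $(D_\kappa)_{0\le\kappa\le\kappa_0}$ such that, for each $\kappa$, almost surely, for all $t\ge0$ and all mean-zero $\rho$,*
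$$\|\rho^\kappa_t\|_{\mathcal H^{-s}}\le D_\kappa e^{-\gamma t}\|\rho\|_{\mathcal H^s},$$
*and, if $\kappa>0$,*
$$\|\rho_t^\kappa\|_{L^2}\le D_\kappa\,\kappa^{-d}e^{-\gamma t}\|\rho\|_{L^2}.$$
*For $d=2$, a smooth divergence-free $F$ violates (P) if and only if $F=F_0+f(k\cdot x)k^\perp$ for some $k\in\mathbb Z^2\setminus\{0\}$ and some periodic $f$. In that case the first estimate fails for $\kappa=0$.*

*Proof.* Let $W$ be an independent Brownian motion, and let $\Phi^\kappa$ be the flow of (1.1) with noise $\sigma B+\sqrt{2\kappa}\,W$. Up to a translation, $\rho^\kappa_t$ is the average over $W$ of $(\Phi^\kappa_t)_*\rho$.

Given $b$, the two-point motion of $\Phi^\kappa$, with the same $W$ for both points, is again a Markov chain. We check that it satisfies (H1) and (H2) uniformly in small $\kappa$. Proposition 5.4 gives $\lambda_1>0$, so Proposition 5.2 applies for $\kappa=0$. Adding $\sqrt{2\kappa}\,W$ changes the expectation in (5.1) by at most $C\sqrt\kappa$. So (H1) holds with the same $V,\alpha,K$ for all $\kappa\le\kappa_0$. The path $b+\sigma^{-1}\sqrt{2\kappa}\,W$ lies in the neighbourhood of Proposition 3.3 with a probability bounded below uniformly in $\kappa\le1$. So (H2) is uniform as well.

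Let $\mathsf S^\kappa_t$ be the solution operator of (6.1). Apply Jensen's inequality, (2.1) and (2.4) to each real Fourier mode $\rho$ of frequency $k\ne0$. This gives, for $n\in T\mathbb N$,
$$\mathbb E_b\|\mathsf S^\kappa_n\rho\|^2_{\mathcal H^{-d}}\le C(b)e^{-\gamma'n},$$
uniformly in $k$ and $\kappa$. Since $\sum_{k\neq0}|k|^{-2d}<\infty$, the same bound holds for the squared Hilbert–Schmidt norm of $\mathsf S^\kappa_n:\mathcal H^d\to\mathcal H^{-d}$ on mean-zero functions. Therefore
$$\mathbb E_b\sum_{n\in T\mathbb N}e^{\gamma'n/2}\|\mathsf S_n^\kappa\|^2_{\mathcal H^d\to\mathcal H^{-d}}\le C(b),$$
with a right-hand side independent of $\kappa$. Intermediate times are treated as in Theorem 6.1. This proves the first estimate for $s\ge d$. Interpolation with $\|\mathsf S_t^\kappa\|_{L^2\to L^2}\le1$ gives it for $s<d$.

The usual energy estimates show that, over one unit of time, (6.1) maps $L^2$ to $\mathcal H^d$ with norm at most $C\kappa^{-d/2}$. By duality it maps $\mathcal H^{-d}$ to $L^2$ with the same bound. Use these bounds on $[0,1]$ and $[t-1,t]$, and the first estimate on $[1,t-1]$. This gives the second estimate.

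Finally, let $d=2$, so that $E_k=k^\perp$ for $k\in S$. A line $\mathbb Rv$ is invariant under all $DF(x)$ if and only if $(k\cdot v)k^\perp\in\mathbb Rv$ for all $k\in S$, that is, $S\perp v$. This is the stated form of $F$. For such $F$ and $\kappa=0$, the datum $\cos(k\cdot y)$ is only translated. ∎

The last result shows that for $H>1/2$ the estimate above cannot be averaged over the noise. In particular, for $s=1$ the random constant $D_0$ has no finite moment of positive order.

**Proposition 6.3.** *Let $H>1/2$, let $F$ be smooth and divergence-free on $\mathbb T^d$, and let $0\ne\rho\in\mathcal H^1$ have mean zero. Then, for every $q>0$,*
$$\lim_{n\to\infty}\frac1n\log\mathbb E\|\rho^0_n\|^q_{\mathcal H^{-1}}=0 .$$

*Proof.* The upper bound follows from conservation of the $L^2$ norm. For the lower bound, put
$$\Lambda_k=\log\sup_x\|D\Phi_{k,k+1}(x)^{-1}\|\in[0,L].$$
Since $\|\rho\|_{L^2}^2\le\|\rho^0_n\|_{\mathcal H^{-1}}\|\rho^0_n\|_{\mathcal H^1}$, we have
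$$\|\rho^0_n\|_{\mathcal H^{-1}}\ge c\exp\Big(-\sum_{k<n}\Lambda_k\Big).$$

Fix $h\in\mathbb R^d$ with rationally independent coordinates, and replace $B_t$ by $B_t+Rt\,\sigma^{-1}h$. The control of Section 3.2 becomes $z_t=\sigma B_t+t(F_0+Rh)$. By the Riemann–Lebesgue lemma, for every continuous noise path,
$$\int_0^t(F-F_0)(\cdot+z_s)\,ds\to0\qquad\text{in }C^2(\mathbb T^d),\text{ uniformly in }t\le1,$$
as $R\to\infty$. Hence the flow of $\dot y=(F-F_0)(y+z)$ on $[0,1]$ tends to the identity in $C^1$, and $\Lambda_0\to0$.

Given $\epsilon>0$, fix $R$ such that $\mathbb E\Lambda_0\le\epsilon$ for the shifted noise. By Markov's inequality, the event $E_n=\{\sum_{k<n}\Lambda_k\le2\epsilon n\}$ then has probability at least $1/2$ for the shifted noise.

On $[0,n]$ the shift agrees with $n\psi(t/n)$, for a fixed $\psi\in C_c^\infty$. By self-similarity, this function has squared Cameron–Martin norm $Cn^{2-2H}$. The Cameron–Martin formula and Cauchy–Schwarz give, for the original noise,
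$$\mathbb P(E_n)\ge\tfrac14e^{-Cn^{2-2H}}=e^{-o(n)} .$$
So the lower limit in the statement is at least $-2q\epsilon$, and $\epsilon$ was arbitrary. ∎

## A Proof of Proposition 2.4

Write $\alpha_k=\alpha(\theta^kb)$ and $K_k=K(\theta^kb)$. Choose $0<\gamma_0<-\mathbb E\log\alpha$, and set
$$w(b)=\sup_{j\ge0}e^{\gamma_0j}\alpha_{-1}\cdots\alpha_{-j}+\sum_{j\ge0}\alpha_{-1}\cdots\alpha_{-j}K_{-j-1}.$$
This is finite almost surely, by Birkhoff's theorem and the integrability of $\log^+K$. Iterating (H1) gives (2.3).

Choose $M$ with $\mathbb P(w\le M)>0$. The distance in (H2) is non-increasing in $\ell$. So there are $\ell$ and $\delta>0$, with $Me^{-\gamma_0\ell}\le1/2$, such that the event
$$E=\{w\le M\}\cap\Big\{\sup_{V(\xi),V(\xi')\le8M}\|P_{0,\ell}(\xi,\cdot)-P_{0,\ell}(\xi',\cdot)\|_{TV}\le2-2\delta\Big\}$$
has positive probability. Call a time $k$ *good* if $\theta^kb\in E$.

Let $j,k$ be good times with $k-j\ge\ell$, and put $\mathcal Q=P_{j,k}$. Since $k$ is good, $\mathcal QV\le V/2+M$. Since $j$ is good, $\|\delta_\xi \mathcal Q-\delta_{\xi'}\mathcal Q\|_{TV}\le2-2\delta$ on $\{V\le8M\}$.

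Following [HM11], let $\|\nu\|_*=\int(1+\epsilon V)\,d|\nu|$ with $\epsilon=\delta/(6M)$. For $\xi\ne\xi'$ put $s=V(\xi)+V(\xi')$. Then
$$\|\delta_\xi \mathcal Q-\delta_{\xi'}\mathcal Q\|_*\le\begin{cases}2+\frac34\epsilon s,&s>8M,\\[2pt] 2-\delta,&s\le8M.\end{cases}$$
In both cases this is at most $\vartheta(2+\epsilon s)=\vartheta\|\delta_\xi-\delta_{\xi'}\|_*$, for some $\vartheta<1$ depending only on $\delta$ and $M$. Integrating against the normalized product of $\nu^+$ and $\nu^-$ gives $\|\nu \mathcal Q\|_*\le\vartheta\|\nu\|_*$ for all $\nu$ of total mass zero.

By Birkhoff's theorem for $\theta$ and $\theta^{-1}$, every interval $[m,n]\ni0$ contains at least $c(n-m)-C(b)$ good times which are at least $\ell$ apart. Up to the first of them, $\int V\,d|\nu|$ grows by at most a factor $2M$, by (2.3). Between consecutive ones, $\|\cdot\|_*$ contracts by the factor $\vartheta$. After the last one, the total variation norm does not increase. This proves (2.4). For a family of kernels, take the supremum in the definition of $E$ over the family as well. ∎
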